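\documentclass[10pt,a4paper,conference]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\begin{document}

\title{PIR Array Codes with Few Servers and\\ Two-Server PIR with Optimal Download}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A PIR array code spreads the $p$ parts of a database over $m$ servers with $t$ cells each, so that every part can be recovered from $k$ disjoint sets of servers. Blackburn and Etzion showed that the best PIR rate $k/m$ is a little more than $1/2$ when $p/t$ is large, but their codes use exponentially many servers. The question of how many servers are needed contains a basic question about Private Information Retrieval (PIR): how can a linear two-server protocol trade upload against download?

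We determine this trade-off in characteristic two, up to one cell and a quasi-polylogarithmic factor. At rate $1/2$ over $\F_q$, the least value of $\log m$ is essentially at least $\max\{p/q^{t-1},p^{1/t}\}$, and essentially at most the same expression with $t-1$ in place of $t$. In particular, one bit of a $p$-bit database can be retrieved from two servers by downloading $\lceil\log_2p\rceil+2$ bits, with quasi-polylogarithmic upload. The lower bound of Goldreich, Karloff, Schulman and Trevisan is tight, up to such a factor, for every answer length. Moreover, for every $\epsilon>0$, two servers achieve a constant download rate with upload $O(p^{\epsilon})$.
\end{abstract}

\section{Introduction}

In Private Information Retrieval (PIR), introduced in~\cite{CGKS98}, a user reads one of the $p$ records of a database held by several servers, and no single server may learn anything about which record was read. All protocols in this paper have one round, make no errors, and are perfectly private. The total length of the queries is the \emph{upload}, and the total length of the answers is the \emph{download}. A protocol is \emph{linear} if each answer is a list of linear combinations of the records, and the wanted record lies in the span of the answers.

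These two costs have mostly been studied in two ways. One line of work minimises their sum~\cite{Efr12,DG16,BPP26}. Another regards the records as long and maximises the \emph{download rate}, which is the length of a record divided by the download~\cite{SRR14,SJ17,BEP16}. Two servers can achieve download rate $1/2$ with upload linear in $p$~\cite{CGKS98}. A constant rate with sublinear upload is known for more servers~\cite{FIKW22}, but we know of no earlier protocol of this kind for two.

Fazeli, Vardy and Yaakobi~\cite{FVY15} combined PIR with coded storage. Regard the records, or \emph{parts}, $x_1,\ldots,x_p$ as a basis of $\F_q^p$. A \emph{$[t\times m,p]$ $k$-PIR array code} assigns $t$ vectors of this space to each of $m$ \emph{servers}, one to each \emph{cell}. For every $i$ there must be $k$ pairwise disjoint \emph{recovery sets} of servers, each of whose cells together span $x_i$. The \emph{PIR rate} of the code is $k/m$. Here is an example with $t=2$, $p=4$ and rate $1/2$, in which the columns are the servers:
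\[
\begin{array}{|c|c|c|c|}\hline
0&x_1&x_2&x_1+x_2\\\hline
0&x_3&x_4&x_3+x_4\\\hline
\end{array}
\]
The recovery sets are $\{1,2\}$ and $\{3,4\}$ for $x_1$ and $x_3$, and $\{1,3\}$ and $\{2,4\}$ for $x_2$ and $x_4$. The same idea gives rate $1/2$ with $m=2^{\lceil p/t\rceil}$ in general. More generally, a linear two-server protocol yields a code of rate $1/2$ whose servers store the possible answers. The download then corresponds to $t$ and the upload to $\log m$ (see Lemma~\ref{lem:dictionary}).

Three earlier results form the background to this paper. The first is due to Blackburn and Etzion~\cite{BE16}. We write $s=p/t$.

\begin{theorem}\label{thm:BE}
For rational $s>1$, the PIR rate is less than $(s+1)/(2s)$, and this value is approached as $t\to\infty$.
\end{theorem}

Their codes have at least $\binom pt$ servers. They point out that codes with fewer servers are wanted, and such codes were found for $s$ close to $1$ in~\cite{BE16,ZWWG16}. The second result is due to Goldreich, Karloff, Schulman and Trevisan~\cite{GKST06}. A weaker bound holds for non-linear protocols~\cite{WdW05}.

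\begin{theorem}\label{thm:GKST}
A linear two-server protocol for $p$ bits, in which each answer has $t$ bits, has upload $\Omega(p/2^t)-O(t)$.
\end{theorem}

The third is a recent breakthrough of Ball, Podolskii and Prior~\cite{BPP26}.

\begin{theorem}\label{thm:BPP}
There is a two-server protocol for $p$ bits with total communication $2^{O((\log\log p)^2)}$.
\end{theorem}

Theorem~\ref{thm:GKST} says nothing once $t\ge\log p$, whereas the bound on the answers in Theorem~\ref{thm:BPP} is superpolynomial in $\log p$. As far as we know, no protocol with subpolynomial upload and logarithmic download was known.

Our aim is to find the whole trade-off. Let $m_q(p,t,\delta)$ be the least number of servers in a code over $\F_q$ of PIR rate at least $\delta$, and put
\[
\Phi_q(p,t)=\max\{p/q^{t-1},\ p^{1/t}\}.
\]
Fix $\delta$ with $1/3<\delta\le1/2$. Our main result (Corollary~\ref{cor:main}) is that
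\begin{align*}
\log m_q(p,t,\delta)&\ \ge\ \Omega\bigl(\Phi_q(p,t)\bigr)-O(\log p),\\
\log m_q(p,t,\delta)&\ \le\ \Phi_q(p,t-1)\cdot2^{O((\log\log p)^7)}
\end{align*}
when $q\le p^2$ is a power of two and $2\le t\le(\delta-1/3)p$. The condition $\delta>1/3$ is needed, because three-server protocols with one-bit answers~\cite{Efr12} give rate $1/3$ with $t=1$ and $\log m=p^{o(1)}$.

The upper bound is the main contribution. It gives a two-server protocol that downloads $\lceil\log p\rceil+2$ bits with quasi-polylogarithmic upload. It shows that Theorem~\ref{thm:GKST} is essentially tight for every $t$. It also gives two-server protocols of download rate $1/(t+1)$ with upload $p^{1/(t-1)+o(1)}$. We do not reduce the \emph{total} communication below that of Theorem~\ref{thm:BPP}.

The constructions build on the degree reduction of~\cite{BPP26}, which leaves one server with a polynomial of degree $O(\log\log p)$ to send. The new step runs a PIR protocol inside another one, and replaces this polynomial by an affine function. All proofs are self-contained.

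The following notation is used throughout.
\begin{enumerate}
\item $p$ is the number of parts, and $q$ is the size of the field.
\item $m$ is the number of servers, and $t$ is the number of cells in each; $s=p/t$.
\item $k$ is the number of disjoint recovery sets for each part.
\item $m_q(p,t,\delta)$ and $\Phi_q(p,t)$ are as above.
\item Logarithms are to base $2$. In Sections~\ref{sec:lower} and~\ref{sec:constructions}, all implied constants are absolute.
\end{enumerate}

Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:constructions} contains the constructions. Subsection~\ref{sec:reductions} sets up the framework, Subsections~\ref{sec:log} and~\ref{sec:affine} carry out the two reductions, and Subsection~\ref{sec:codes} builds the codes. Section~\ref{sec:protocols} gives the consequences for protocols and says what remains open.

\section{Lower Bounds on the Number of Servers}
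\label{sec:lower}

The bound in this section holds over every finite field. Its first term is essentially that of~\cite{GKST06}, and the case $t=1$ is known over all fields~\cite{DS07}. Its second term shows that a large field cannot make up for having few cells. The proof counts dimensions of products of stored vectors; products of two vectors were used for PIR codes in~\cite{RV16}.

\begin{theorem}\label{thm:lower}
Let $0<\epsilon<1$ and $t\le\epsilon p$. If a $[t\times m,p]$ $k$-PIR array code over $\F_q$ has $k/m\ge1/3+\epsilon$, then
\[
\log m\ \ge\ \tfrac{\epsilon}{4}\,\Phi_q(p,t)-\log p-2.
\]
\end{theorem}

\begin{proof}
Put $J=\lfloor\epsilon\Phi_q(p,t)/4\rfloor-1$. We may assume that $J\ge1$. Put $H=\min\{2q^{t-1},(J+1)^{t-1}\}$. Whichever term attains the maximum in $\Phi_q(p,t)$, we have $2JH\le\epsilon p$. In particular $H\le p$, so it suffices to prove that $mH\ge2^J$.

\emph{A coloured graph.} Let $A_y$ be the span of the cells of server $y$, for $1\le y\le m$. Suppose that $\alpha_i$ of the recovery sets for $x_i$ contain a server $y$ with $x_i\in A_y$, and that $\pi_i$ of the others have size two. The remaining sets have size at least three, so $m\ge3k-2\alpha_i-\pi_i$. Since $\sum_i\alpha_i\le mt$, we get
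\[
\textstyle\sum_i\pi_i\ge3\epsilon mp-2mt\ge\epsilon mp\ge2JHm.
\]
Regard the pairs counted by $\pi_i$ as edges of colour $i$ in a multigraph on the servers. The edges at any one server have distinct colours. For each edge $e=\{y,y'\}$ of colour $i$, fix $a_{y,e}\in A_y$ and $a_{y',e}\in A_{y'}$ whose difference is $\pm x_i$. Both vectors are nonzero.

\emph{Removing edges.} We work over the algebraic closure $K$ of $\F_q$. Let $\cC_j(y)$ be the linear code consisting of the vectors $(P(a_{y,e}))_{e\ni y}$, where $P$ ranges over the forms of degree $j$ on $K^p$. The forms of degree $J$ in $t$ variables span a space of dimension at most $(J+1)^{t-1}$, and $A_y$ has at most $2q^{t-1}$ one-dimensional subspaces. Hence $\dim\cC_J(y)\le H$.

As long as some $\cC_J(y)$ has a subcode of dimension $c\ge1$ supported on fewer than $2Jc$ edges, delete those edges. This lowers $\dim\cC_J(y)$ by at least $c$, and raises the dimension of no other such code. So fewer than $2JHm$ edges are deleted in total, and some edges remain. From now on we use only the remaining edges.

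Choose a linear form $\lambda$ on $K^p$ that vanishes at no $a_{y,e}$. Multiplication by $\lambda^{J-j}$ embeds $\cC_j(y)$ in $\cC_J(y)$ and preserves supports. Therefore
\begin{itemize}
\item[$(*)$] for $0\le j\le J$, every subcode of $\cC_j(y)$ of dimension $c$ has support of size at least $2Jc$.
\end{itemize}

\emph{Products.} Let $\cA=K[X_1,\ldots,X_p]/(X_1^2,\ldots,X_p^2)$. For $a\in K^p$, let $E_j(a)$ be the component of degree $j$ of $\prod_l(1+a_lX_l)\in\cA$. Its coefficients are forms of degree $j$ in $a$. Let $V_j$ be the span of all the $E_j(a_{y,e})$, and let $V_{j,i}$ be the span of those for which $e$ has colour $i$. Then $\dim V_0=1$ and $\dim V_J\le mH$. We prove three statements, for $0\le j\le J$.

First, we claim that
\begin{equation}\label{eq:many}
\textstyle\sum_i\dim V_{j,i}\ge2J\dim V_j.
\end{equation}
Let $W_y$ be the span of the $E_j(a_{y',e})$ with $y'\le y$, and let $c_y=\dim(W_y/W_{y-1})$. Evaluate the linear functionals on $W_y/W_{y-1}$ at the vectors $E_j(a_{y,e})$. This gives a subcode of $\cC_j(y)$ of dimension $c_y$. By $(*)$, at least $2Jc_y$ edges $e\ni y$ satisfy $E_j(a_{y,e})\notin W_{y-1}$. For a fixed colour, each $y$ contributes at most one such vector, so these vectors are linearly independent. Since $\sum_yc_y=\dim V_j$, this proves~\eqref{eq:many}.

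Secondly, we have
\begin{equation}\label{eq:few}
\textstyle\sum_i\dim(V_j\cap X_i\cA)\le j\dim V_j.
\end{equation}
To see this, order the monomials. The dimension of a subspace of $\cA$ is the number of leading monomials of its elements. Each leading monomial of $V_j$ is divisible by $j$ variables, and so is counted at most $j$ times on the left.

Thirdly, if $j\ge1$ then
\begin{equation}\label{eq:shift}
X_iV_{j-1,i}\subseteq V_j.
\end{equation}
Indeed, if $a=a'+x_i$ then $\prod_l(1+a_lX_l)=(1+X_i)\prod_l(1+a'_lX_l)$. Hence
\[
E_j(a)-E_j(a')=X_iE_{j-1}(a')=X_iE_{j-1}(a).
\]

The kernel of multiplication by $X_i$ is $X_i\cA$, so~\eqref{eq:shift} gives
\[
\dim(V_j\cap X_i\cA)\ge\dim V_{j-1,i}-\dim(V_{j-1}\cap X_i\cA).
\]
Summing over $i$ and using~\eqref{eq:many} and~\eqref{eq:few}, we obtain
\[
j\dim V_j\ge(2J-j+1)\dim V_{j-1}.
\]
Thus $mH\ge\dim V_J\ge\binom{2J}{J}\ge2^J$.
\end{proof}

\section{Constructions and Upper Bounds}
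\label{sec:constructions}

Our codes come from protocols, through the following standard correspondence (compare~\cite{KT00,GKST06}).

\begin{lemma}\label{lem:dictionary}
Consider a linear two-server protocol for $p$ parts over $\F_q$, in which each answer has at most $t$ symbols.
\begin{enumerate}
\item[(i)] If the user's randomness is a uniform string of $\lambda$ bits, there is a $[t\times2^{\lambda+1},p]$ PIR array code of rate $1/2$.
\item[(ii)] If each server has at most $2^\lambda$ possible queries, there is a $[t\times m,p]$ PIR array code of rate at least $2/5$ with $m\le10\cdot2^\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By privacy, the probability $P_c(Q)$ that server $c\in\{1,2\}$ receives the query $Q$ does not depend on the wanted part. Given an integer $k$, take $\lceil kP_c(Q)\rceil$ copies of the answer of server $c$ to $Q$, for all $c$ and $Q$. These are the servers of the code.

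Fix $i$. Join two queries if they can occur together when $x_i$ is wanted. Their joint distribution, multiplied by $k$, is a flow of value $k$ in this bipartite graph, and it respects the vertex capacities $\lceil kP_c(Q)\rceil$. So there is an integral flow of value $k$, which gives $k$ disjoint pairs of servers that recover $x_i$. For (i), take $k=2^\lambda$, so that no rounding occurs. For (ii), take $k=4\cdot2^\lambda$.
\end{proof}

\subsection{Reductions}
\label{sec:reductions}

The framework below is an abstract form of the one in~\cite{BPP26}. One server knows a \emph{public} value $u$, and the other knows a \emph{hidden} string $\gamma$. The user wants $G(u,\gamma)$. The user gives a random pad to the second server, and gives the first server a word that reveals nothing about $\gamma$. The first server then computes most of $G(u,\gamma)$. What is left is a simple function of $u$ that the second server knows.

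Let $F$ be a finite field of characteristic two, let $U$ be a finite set, and let $C$ be a space of functions $U\to F$. We write $C[N,h]$ for the span of the functions $f(u)g(\gamma)$ on $U\times\F_2^N$, where $f\in C$ and $g$ is a monomial of degree at most $h$. A \emph{reduction}
\[
C[N,h]\to C'[N+L,h']
\]
is a map $v:U\times\F_2^N\times\F_2^L\to\F_2^L$ with the following properties.
\begin{enumerate}
\item[(R1)] If the \emph{pad} $\beta\in\F_2^L$ is uniformly random, the distribution of the \emph{word} $v(u,\gamma,\beta)$ depends only on $u$.
\item[(R2)] For every $G\in C[N,h]$ there is a function $a:U\times\F_2^L\to F$ such that the \emph{remainder}
\[
G(u,\gamma)-a\bigl(u,v(u,\gamma,\beta)\bigr),
\]
as a function of $u$ and $(\gamma,\beta)$, lies in $C'[N+L,h']$.
\end{enumerate}
It suffices to check (R2) on a basis. So we may, and always do, choose $a$ to depend linearly on $G$. The remainder then depends linearly on $G$ as well.

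\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(i)] Reductions can be composed.
\item[(ii)] If $C_i[N,h]\to C'[N+L_i,h']$ for each $i$, then $(\sum_iC_i)[N,h]\to C'[N+\sum_iL_i,h']$.
\item[(iii)] If $C$ and $C'$ are spaces over $\F_2$, then $v$ is a reduction between them if and only if it is a reduction between their $F$-spans.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the second reduction to the remainder of the first, with hidden string $(\gamma,\beta)$ and an independent pad. Given $u$, $\gamma$ and $\beta$, the distribution of the second word depends only on $u$. So the pair of words satisfies (R1). For (ii), use independent pads and add the functions $a$. For (iii), in one direction expand $G$ in a basis of $F$ over $\F_2$. In the other, apply to $a$ an $\F_2$-linear map $F\to\F_2$ that sends $1$ to $1$.
\end{proof}

When $U=\F_2^\ell$, we write $\cP_D$ for the space of polynomial functions of degree at most $D$. By Lemma~\ref{lem:rules}(iii), the field of coefficients does not matter. We also write $u^S=\prod_{j\in S}u_j$.

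\subsection{Reduction to logarithmic degree}
\label{sec:log}

The result of this subsection is a version of the characteristic-two identity of~\cite{BPP26}, which also proceeds in stages and indexes its words by blocks of coordinates. We need to keep track of the degrees and the numbers of variables separately, so we give a complete proof. It uses the decoding of a Reed--Solomon code in place of the flat polynomials and the correlation lemma of their main construction. Each word is a point on a random line through $\gamma$, as in~\cite{BF90}.

\begin{construction}[$U=\F_2^\ell$, $h\ge D^2$, $b\ge2\log(2h+1)$]\label{con:stage}
Let $E=\F_{2^b}$. For each $b$-subset $B\subseteq\{1,\ldots,\ell\}$, fix an $\F_2$-linear map $\xi_B:U\to E$ that depends only on the coordinates in $B$ and is bijective on them. The pad consists of a vector $\beta_B\in E^N$ for each $B$. The word consists of the vectors
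\[
v_B=\begin{cases}\gamma+\xi_B(u)\beta_B&\text{if }\xi_B(u)\ne0,\\0&\text{otherwise.}\end{cases}
\]
\end{construction}

\begin{lemma}\label{lem:stage}
Construction~\ref{con:stage} is a reduction $\cP_D[N,h]\to\cP_{D'}[N',3h]$, where $D'=\max\{15D/16,b\}$ and $N'\le N(\ell+1)^b$.
\end{lemma}

\begin{proof}
We have $N'=N(1+b\binom\ell b)\le N(\ell+1)^b$. Given $u$, the vectors $v_B$ are independent, and each is either uniform or zero. This proves (R1). We check (R2) over $E$.

Let $\nu_B(u)$ be $1$ if $\xi_B(u)\ne0$, and $0$ otherwise. Thus $\nu_B=1+\prod_{j\in B}(1+u_j)$. For each set $S$ of at most $D$ coordinates, fix a partition $S=S_0\cup B_1\cup\cdots\cup B_r$ with $|S_0|<b$ and $|B_i|=b$. Put
\[
\phi_S=u^{S_0}\nu_{B_1}\cdots\nu_{B_r}.
\]
Since $\phi_S$ is $u^S$ plus terms of lower degree, these functions form a basis of $\cP_D$. So we may assume that $G=\phi_S(u)\gamma^A$ with $|A|\le h$. If $r=0$ we take $a=0$, so suppose that $r\ge1$.

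Put $w=\lceil2h/r\rceil$ and $d=\lfloor r/4\rfloor$. As $h\ge r^2$, we have $2^w\ge r$, $w\le2h$ and $rw\le3h$. The Reed--Solomon code of length $r$ and dimension $\lceil r/2\rceil$ over $\F_{2^w}$ has at least $2^h$ codewords, and its minimum distance exceeds $2d$. Hence there is an $\F_2$-linear map
\[
c=(c_1,\ldots,c_r):\F_2^N\to(\F_2^w)^r
\]
such that $c(\gamma)$ and $c(\gamma')$ differ in more than $2d$ of the $r$ symbols whenever $\gamma$ and $\gamma'$ differ on $A$. Consider the Boolean function of $rw$ bits that equals $\gamma^A$ at every point differing from $c(\gamma)$ in at most $d$ symbols, and equals zero at all other points. It is well defined. Let $P$ be the multilinear polynomial that represents it.

Expand
\[
P(c(\gamma)+z)=\sum_Ip_I(\gamma)z^I,
\]
where $I$ ranges over the sets of bit positions. Then $\deg p_I\le rw-|I|$. Fix $\gamma$, and set $z$ to zero outside any $d$ symbols. What remains is a multilinear polynomial that equals $\gamma^A$ at all Boolean points, and so it is constant. Hence $p_\emptyset(\gamma)=\gamma^A$, and $p_I(\gamma)=0$ for every nonempty $I$ that meets at most $d$ symbols.

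Extend each $c_i$ to an $E$-linear map $E^N\to E^w$, and define
\[
a(u,v)=\phi_S(u)\,P\bigl(c_1(v_{B_1}),\ldots,c_r(v_{B_r})\bigr).
\]
If $\phi_S(u)\ne0$, then $c_i(v_{B_i})=c_i(\gamma)+\xi_{B_i}(u)c_i(\beta_{B_i})$ for all $i$. So, for every $u$, we have
\[
a(u,v)=G(u,\gamma)+\sum_I\Bigl(\phi_S(u)\prod_{i=1}^r\xi_{B_i}(u)^{e_i}\Bigr)g_I(\gamma,\beta).
\]
Here $I$ ranges over the sets that meet more than $d$ symbols, and $e_i\le w$ is the number of positions of $I$ in the $i$th symbol. The function $g_I$ is the product of $p_I(\gamma)$ and $|I|$ linear forms in the bits of $\beta$, so its degree is at most $rw\le3h$.

It remains to bound the degree in $u$. If $e_i\ge1$, then $\nu_{B_i}\xi_{B_i}^{e_i}=\xi_{B_i}^{e_i}$. Each function $\xi_{B_i}^{2^j}$ is $\F_2$-linear. So the degree of $\xi_{B_i}^{e_i}$ is at most the binary weight of $e_i$, which is at most $\log(w+1)\le b/2$. Thus, in each term, more than $r/4$ of the factors $\nu_{B_i}$, of degree $b$, are replaced by factors of degree at most $b/2$. Since $rb>|S|/2$, the degree in $u$ is at most $|S|-rb/8\le15D/16$.
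\end{proof}

\begin{theorem}\label{thm:log}
Let $U=\F_2^\ell$ and $h\ge2$. There is a reduction $\cP_h[N,h]\to\cP_b[N',h']$ with $b=O(\log h)$, $h'=h^{O(1)}$ and $N'\le N(\ell+1)^{O(\log^2h)}$.
\end{theorem}

\begin{proof}
Put $J=\lceil16\ln h\rceil$, $h'=3^Jh^2$ and $b=2\lceil\log(2h'+1)\rceil$. Apply Lemma~\ref{lem:stage} repeatedly, with hidden degrees $h^2,3h^2,9h^2,\ldots$, until the degree in $u$ is at most $b$. As $(15/16)^Jh\le1$, at most $J$ applications are needed.
\end{proof}

We will also use Theorem~\ref{thm:log} in the form of a protocol for evaluating polynomials.

\begin{corollary}\label{cor:eval}
Let $N\ge1$ and $h\ge2$. There are $N',n\le(N+1)^{O(\log^2h)}$, and maps that assign to each $\gamma\in\F_2^N$ and $\rho\in\F_2^{N'}$ a string $\tau\in\F_2^{N'}$ and a vector $\omega\in\F_2^n$, with the following properties.
\begin{enumerate}
\item[(i)] If $\rho$ is uniform, the distribution of $\tau$ does not depend on $\gamma$.
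\item[(ii)] For each polynomial $g$ on $\F_2^N$ of degree at most $h$ with coefficients in $F$, there are functions $a_g$ and $c_g$, with values in $F$ and $F^n$, such that
\[
g(\gamma)=a_g(\tau)+\langle c_g(\rho),\omega\rangle .
\]
\item[(iii)] The entries of $c_g$ and $\omega$ have degree $h^{O(1)}$ in $(\gamma,\rho)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:log}, with $\ell=N$, to the function $G(u,\alpha)=g(u+\alpha)$, which lies in $\cP_h[N,h]$. Write $\rho=(\alpha,\beta)$, and set $u=\gamma+\alpha$ and $\tau=(u,v(u,\alpha,\beta))$. Let $\omega$ list the monomials in $u$ of degree at most $b$, and let $c_g(\rho)$ list their coefficients in the remainder. Then (ii) and (iii) hold. Part (i) follows from (R1), since $u$ is uniform.
\end{proof}

\subsection{Reduction to affine functions}
\label{sec:affine}

Lemma~\ref{lem:stage} makes no progress below degree $b$. The next construction goes further. It replaces \emph{every} function of a quantity $\xi(u)$ by an affine function of $\xi(u)$, at a cost proportional to the number of values that $\xi$ takes.

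For each value $\lambda$ of $\xi$, we run the protocol of Corollary~\ref{cor:eval} on the hidden string. The first server plays one role in this protocol when $\xi(u)=\lambda$, and the other role when $\xi(u)\ne\lambda$. In the second role it receives $\omega$ only through a Shamir share~\cite{Sha79}. A similar sharing of $\omega$ gives the three-server protocols of~\cite{BPP26}.

\begin{construction}[$\xi:U\to F$ takes at most $\sigma$ values]\label{con:switch}
Let $N'$ and $n$ be as in Corollary~\ref{cor:eval}. For each value $\lambda$ of $\xi$, the pad contains $\rho_\lambda\in\F_2^{N'}$ and $z_\lambda\in F^n$. Let $\tau_\lambda$ and $\omega_\lambda$ be obtained from $\gamma$ and $\rho_\lambda$ by Corollary~\ref{cor:eval}. The word consists of the strings
\[
v_\lambda=\begin{cases}\tau_\lambda&\text{if }\xi(u)=\lambda,\\
\bigl(\rho_\lambda,\ \omega_\lambda+(\xi(u)-\lambda)z_\lambda\bigr)&\text{otherwise,}\end{cases}
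\]
where $\tau_\lambda$ is filled out with zeros.
\end{construction}

Let $C_\xi$ be the space of all functions $U\to F$ that depend on $u$ only through $\xi(u)$. Let $\langle1,\xi\rangle$ be the span of $\xi$ and the constant functions.

\begin{theorem}\label{thm:switch}
For $N\ge1$ and $h\ge2$, Construction~\ref{con:switch} is a reduction $C_\xi[N,h]\to\langle1,\xi\rangle[N'',h'']$ with $h''=h^{O(1)}$ and
\[
N''\le\sigma\log|F|\cdot(N+1)^{O(\log^2h)}.
\]
\end{theorem}

\begin{proof}
The pad has at most $\sigma(N'+n\log|F|)$ bits, which gives the bound on $N''$. Fix $u$. The strings $v_\lambda$ are independent. If $\xi(u)=\lambda$, the distribution of $v_\lambda$ does not depend on $\gamma$, by Corollary~\ref{cor:eval}(i). Otherwise $v_\lambda$ is uniform. This proves (R1).

For (R2), we may assume that $G(u,\gamma)$ equals $g(\gamma)$ when $\xi(u)=\lambda$, and is zero otherwise. Here $\lambda$ is fixed and $\deg g\le h$. When $\xi(u)=\lambda$, put $a(u,v)=a_g(v_\lambda)$. Otherwise write $v_\lambda=(\rho,y)$, and put $a(u,v)=-\langle c_g(\rho),y\rangle$. In both cases,
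\begin{align*}
G(u,\gamma)-a(u,v)={}&\langle c_g(\rho_\lambda),\omega_\lambda\rangle\\
&+(\xi(u)-\lambda)\langle c_g(\rho_\lambda),z_\lambda\rangle .
\end{align*}
In the first case this is Corollary~\ref{cor:eval}(ii), and in the second it is the definition of $a$. The right hand side is an affine function of $\xi(u)$. By Corollary~\ref{cor:eval}(iii), its coefficients have degree $h^{O(1)}$ in $\gamma$ and the pad.
\end{proof}

We now combine the two reductions. Let $q$ be a power of two, let $\Xi$ be an additive subgroup of $\F_q$ of order $\sigma\ge2$, and let $U=\Xi^R$ with $R\ge1$. We identify $U$ with $\F_2^\ell$, where $\ell=R\log\sigma$, by choosing a basis of each factor. Let $\mathrm{Aff}$ be the $\F_q$-span of the constant functions and the $R$ coordinate functions $U\to\F_q$. It has dimension $R+1$.

\begin{theorem}\label{thm:affine}
There is a reduction from the space of all functions $U\times\F_2^{\ell+1}\to\F_q$ to $\mathrm{Aff}[N,h]$, for some $h$, with
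\[
N\le\sigma\log q\cdot2^{O(\log^7(\ell+1))}.
\]
When $q=2$, the exponent $7$ may be replaced by $5$.
\end{theorem}

\begin{proof}
Write $\mu=\log(\ell+1)$. The space of all functions is $\cP_{\ell+1}[\ell+1,\ell+1]$. Theorem~\ref{thm:log} reduces it to $\cP_b[N_1,h_1]$, where $b=O(\mu)$, $h_1=2^{O(\mu)}$ and $N_1=2^{O(\mu^3)}$.

Next we work over $E=\F_{2^b}$. For each set $S$ of at most $b$ bit positions, choose an $\F_2$-linear map $\xi_S:U\to E$ whose value determines the bits in $S$. Then $u^S\in C_{\xi_S}$ and $\langle1,\xi_S\rangle\subseteq\cP_1$. There are at most $(\ell+1)^b$ sets $S$, and each $\xi_S$ takes at most $2^b$ values. So Theorem~\ref{thm:switch} and Lemma~\ref{lem:rules} give a reduction
\[
\cP_b[N_1,h_1]\to\cP_1[N_2,h_2]
\]
with $h_2=2^{O(\mu)}$ and $N_2=2^{O(\mu^5)}$. By Lemma~\ref{lem:rules}(iii), this is also a reduction over $\F_q$. If $q=2$, then $\cP_1=\mathrm{Aff}$ and we are done.

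Otherwise, let $\xi_1,\ldots,\xi_R:U\to\F_q$ be the coordinate functions. Each bit of $u$ is determined by one of them, so $\cP_1\subseteq\sum_jC_{\xi_j}$. Each $\xi_j$ takes $\sigma$ values. A second application of Theorem~\ref{thm:switch} and Lemma~\ref{lem:rules} reduces $\cP_1[N_2,h_2]$ to $\mathrm{Aff}[N,h]$, with $N\le R\sigma\log q\cdot2^{O(\mu^7)}$. Since $R\le\ell$, the theorem follows.
\end{proof}

\subsection{The array codes}
\label{sec:codes}

Theorem~\ref{thm:affine} gives a protocol for $\sigma^R$ parts. To handle more parts without lengthening the answers, we split them into $\kappa$ groups and select a group by the linear method of~\cite{CGKS98}. This requires the reduction to be used in both directions.

\begin{construction}[$U=\Xi^R$, $p\le\kappa\sigma^R$]\label{con:protocol}
Label the parts as $x_{j,z}$, where $1\le j\le\kappa$ and $z\in U$; unused labels denote zero. For $u,y\in U$ and $\eta\in\F_2$, put
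\[
G_j\bigl(u,(y,\eta)\bigr)=\eta\,x_{j,u+y}.
\]
Theorem~\ref{thm:affine} gives an identity
\[
G_j(u,\gamma)=a_j\bigl(u,v(u,\gamma,\beta)\bigr)+A_j(u;\gamma,\beta),
\]
where $A_j(\,\cdot\,;\gamma,\beta)\in\mathrm{Aff}$. Both $a_j$ and $A_j$ are linear in the parts, and $v$ does not depend on them.

To retrieve $x_{i,z}$, the user chooses $y_1,y_2\in U$ uniformly subject to $y_1+y_2=z$. The user also chooses $\eta_1,\eta_2\in\F_2^\kappa$ uniformly subject to $\eta_1+\eta_2$ being the $i$th unit vector, and independent pads $\beta_{c,j}$ for $c\in\{1,2\}$ and $1\le j\le\kappa$. Write $\gamma_{c,j}=(y_c,\eta_{c,j})$ and $\bar c=3-c$.

Server $c$ receives $y_c$, $\eta_c$, the pads $\beta_{c,j}$, and the words
\[
v_{c,j}=v(y_c,\gamma_{\bar c,j},\beta_{\bar c,j}).
\]
It returns the $R+1$ coefficients of the affine function
\[
B_c(u)=\sum_{j=1}^\kappa\bigl(a_j(y_c,v_{c,j})+A_j(u;\gamma_{c,j},\beta_{c,j})\bigr).
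\]
The user outputs $B_1(y_2)+B_2(y_1)$.
\end{construction}

\begin{theorem}\label{thm:upper}
Let $p\ge4$ and $t\ge2$, and let $q\le p^2$ be a power of two. There is a linear two-server protocol for $p$ parts over $\F_q$ in which each answer has at most $t$ symbols, and the upload and the number of random bits are at most
\[
\Phi_q(p,t-1)\cdot2^{O((\log\log p)^7)}.
\]
The same bound holds for $\log m_q(p,t,1/2)$. When $q=2$, the exponent $7$ may be replaced by $5$.
\end{theorem}

\begin{proof}
We use Construction~\ref{con:protocol}. Pairing each $a_j$ with the corresponding $A_j$ from the other server shows that the output is
\begin{align*}
&\textstyle\sum_j\bigl(G_j(y_1,\gamma_{2,j})+G_j(y_2,\gamma_{1,j})\bigr)\\
&\qquad=\textstyle\sum_j(\eta_{2,j}+\eta_{1,j})\,x_{j,z}=x_{i,z}.
\end{align*}
The values $y_c$, $\eta_c$ and $\beta_{c,j}$ are jointly uniform, whichever part is wanted. Given these, the words $v_{c,j}$ are independent, and by (R1) their distributions depend only on $y_c$. So the protocol is private. The upload and the number of random bits are $O(\kappa N)$, with $N$ as in Theorem~\ref{thm:affine}.

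It remains to choose the parameters. If $q^{t-1}\le p$, take $R=t-1$, $\sigma=q$ and $\kappa=\lceil p/q^{t-1}\rceil$. Then $\kappa\sigma\le2p/q^{t-2}$. Otherwise take $R=\min\{t-1,\lceil\log p\rceil\}$ and $\kappa=1$, and let $\sigma$ be the least power of two with $\sigma^R\ge p$. Then $\sigma\le q$ and $\sigma\le2p^{1/(t-1)}$.

In both cases we have $R+1\le t$, $\kappa\sigma\le2\Phi_q(p,t-1)$ and $\ell\le2\log p+1$. As $\log q\le2\log p$, the stated bound follows. Lemma~\ref{lem:dictionary}(i) gives the array code.
\end{proof}

Together, Theorems~\ref{thm:lower} and~\ref{thm:upper} give the main result.

\begin{corollary}\label{cor:main}
Let $1/3<\delta\le1/2$ and $\epsilon=\delta-1/3$. Let $q\le p^2$ be a power of two, and let $2\le t\le\epsilon p$. Then
\begin{align*}
\log m_q(p,t,\delta)&\ge\tfrac\epsilon4\,\Phi_q(p,t)-\log p-2,\\
\log m_q(p,t,\delta)&\le\Phi_q(p,t-1)\cdot2^{O((\log\log p)^7)}.
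\end{align*}
In particular, for fixed $\delta$ and $p\to\infty$:
\begin{enumerate}
\item[(i)] If $q$ is fixed and $t/\log_qp\to c<1$, then $\log m_q(p,t,\delta)=p^{1-c+o(1)}$.
\item[(ii)] If $t$ is fixed and $q\ge p^{1/(t-1)}$, then
\[
p^{1/t-o(1)}\le\log m_q(p,t,\delta)\le p^{1/(t-1)+o(1)}.
\]
\end{enumerate}
\end{corollary}

Spare cells can be used to raise the rate almost to the bound of Theorem~\ref{thm:BE}.

\begin{corollary}\label{cor:rate}
Let $p\ge4$ and $t_0=\lceil\log p\rceil+1$, and suppose that $t_0\le t\le p$. There is a binary $[t\times m,p]$ PIR array code with $\log m\le2^{O((\log\log p)^5)}$ and PIR rate
\[
\frac{s+1}{2s}-\frac{t_0}{2p}.
\]
\end{corollary}

\begin{proof}
We have $\Phi_2(p,t_0-1)\le2$. Take $p$ copies of the code of rate $1/2$ with $t_0$ cells given by Theorem~\ref{thm:upper}. Add the cells $x_{j+1},\ldots,x_{j+t-t_0}$, with subscripts modulo $p$, to every server in the $j$th copy. Each part is then recovered by every single server in $t-t_0$ of the copies, and by pairs in the other copies. The rate is $1/2+(t-t_0)/(2p)$.
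\end{proof}

\section{Protocols with Short Answers}
\label{sec:protocols}

When $\kappa=1$, only half of Construction~\ref{con:protocol} is needed. The user sends $y_1$ and $v(y_1,(y_2,1),\beta)$ to the first server, which returns the single symbol $a_1$. The user sends $y_2$ and $\beta$ to the second server, which returns the $R+1$ coefficients of $A_1(\,\cdot\,;(y_2,1),\beta)$. Evaluating this function at $y_1$ and adding $a_1$ gives the wanted part. Privacy holds as before. We call this the \emph{one-sided protocol}.

\begin{theorem}\label{thm:bits}
For a database of $p\ge4$ bits, there are linear two-server protocols with the following costs.
\begin{enumerate}
\item[(i)] Download $\lceil\log p\rceil+2$ and upload $2^{O((\log\log p)^5)}$.
\item[(ii)] For any $t\ge2$, answers of at most $t$ bits each and upload $(1+p/2^t)\,2^{O((\log\log p)^5)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
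For (i), use the one-sided protocol with $q=\sigma=2$ and $R=\lceil\log p\rceil$. Part (ii) follows from Theorem~\ref{thm:upper}, since $\Phi_2(p,t-1)\le4p/2^t+2$.
\end{proof}

By Theorem~\ref{thm:GKST}, a linear protocol with upload $p^{o(1)}$ must download $(1-o(1))\log p$ bits. So the download in (i) is asymptotically optimal among such protocols. Part (ii) matches Theorem~\ref{thm:GKST} for every $t$, up to a quasi-polylogarithmic factor.

Over a large field the same protocol has a constant download rate.

\begin{theorem}\label{thm:rate}
Fix $t\ge2$, and let $q$ be the least power of two with $q^{t-1}\ge p$. For $p$ records that are vectors over $\F_q$ of any common length, there is a linear two-server protocol with download rate $1/(t+1)$ and upload $p^{1/(t-1)+o(1)}$.
\end{theorem}

\begin{proof}
Use the one-sided protocol with $\sigma=q$ and $R=t-1$. The queries do not depend on the database, so the same queries serve for every symbol of the record.
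\end{proof}

For example, rate $1/4$ is achieved with upload $p^{1/2+o(1)}$. Conversely, by Lemma~\ref{lem:dictionary}(ii) and Theorem~\ref{thm:lower}, a linear protocol that retrieves one field element using answers of $t$ elements has upload $\Omega(p^{1/t})$, over any finite field.

With more than two servers, Construction~\ref{con:switch} can be used directly. It gives a download rate close to the asymptotic capacity $1-1/k$ for $k$ servers~\cite{SJ17}.

\begin{theorem}\label{thm:many}
Fix $k\ge3$ and a finite field $F$ of characteristic two with $|F|\ge k$. For $p$ records in $F^{k-2}$, there is a linear $k$-server protocol with download rate $1-2/k$ and upload $2^{O((\log\log p)^3)}$.
\end{theorem}

\begin{proof}
Label the servers by a $k$-subset $U\subseteq F$, and let $\xi:U\to F$ be the inclusion. Label the records by strings $\gamma$ of $N=\lceil\log p\rceil$ bits. For $k-2$ of the values $u\in U$, let $G(u,\gamma)$ run through the symbols of record $\gamma$. For the other two, let $G(u,\gamma)=0$. Apply Theorem~\ref{thm:switch} with $h=N$.

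The user chooses one pad $\beta$ and sends $v(u,\gamma,\beta)$ to server $u$, which returns $a(u,v)$. This is private by (R1). The answers differ from $G(\,\cdot\,,\gamma)$ by an affine function of $u$. The two servers at which $G$ is zero determine this function, so the user recovers the record.
\end{proof}

\begin{remark}
Several questions remain open.
\begin{enumerate}
\item The uploads in Theorems~\ref{thm:bits}(i) and~\ref{thm:many} are quasi-polylogarithmic. Whether any two-server protocol has polylogarithmic total communication is still unknown.
\item Over large fields, the two bounds in Corollary~\ref{cor:main} differ by one cell. We do not know whether the correct exponent is $1/t$, $1/(t-1)$ or something in between.
\item The constructions are proved only in characteristic two. Like all codes of rate close to $1/2$ with $s$ large, they do not have low storage overhead.
\item Theorem~\ref{thm:lower} concerns the retrieval of a single field element. It does not rule out two-server protocols that treat the symbols of a long record jointly, and achieve a constant download rate with upload $p^{o(1)}$.
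\end{enumerate}
\end{remark}

\end{document}
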